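\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tJ}{\mathsf{J}}
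\newcommand{\tM}{\mathsf{M}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\ASR}{\widetilde{\mathrm{SR}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{Semistable tensors with maximal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holtrup and Zuiddam (2026), completing work of Conner, Gesmundo, Landsberg and Ventura, showed that a concise $n\times n\times n$ tensor has stabilizer dimension at most $n^2+1$. This line of work began as a search for highly symmetric tensors that are good for fast matrix multiplication, a purpose for which one wants large asymptotic subrank. We determine the most symmetric tensors that are semistable, or equivalently have maximal asymptotic slice rank. The answer is matrix multiplication itself. Apart from $e_1\wedge e_2\wedge e_3$ and the octonions, every indecomposable semistable tensor has stabilizer dimension at most $3n-1$. Equality holds exactly for the matrix multiplication tensors and three sporadic tensors, with $n=10,24,27$. We deduce the maximum over all semistable tensors, and the unique maximizer, for every $n$. We also prove that the largest stabilizer dimension of a concise tensor with asymptotic slice rank at least $n-k$ is $\Theta(n+k^2)$.
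\end{abstract}

\tableofcontents

\section{Introduction}

How much symmetry can a tensor in $\CC^n\otimes\CC^n\otimes\CC^n$ have? Conner, Gesmundo, Landsberg and Ventura \cite{CGLV} took up this question after noticing that the Coppersmith--Winograd tensor has a symmetry group of dimension about $n^2/2$. They hoped that other tensors with large symmetry groups would be better starting points for the laser method. They classified the most symmetric $1$-generic tensors and reported that none of these is better. Holtrup and Zuiddam \cite{HZ} then found the most symmetric concise tensors.

We show that large symmetry is itself an obstruction: a concise tensor with more than $15n/4$ independent symmetries is unstable, and with quadratically many it loses a constant fraction of the largest possible asymptotic subrank. This leads to the question of which \emph{semistable} tensors are the most symmetric. We answer it for every $n$ (Theorem~\ref{th:main} and Corollary~\ref{cor:max}).

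The earlier work on symmetries of semistable tensors that we know of concerns particular tensors or small formats.

\emph{Matrix multiplication.} Its stabilizer was computed by de Groote \cite{dG}. It has a closed orbit and is determined by its stabilizer as a group of linear maps \cite{BI}. Our characterization uses only the dimension of that group.

\emph{Small formats and generic tensors.} Nurmiev \cite{Nur} classified the orbits for $n=3$. Bryan, Leutheusser, Reichstein and Van Raamsdonk \cite{BLRV} give the generic stabilizer dimension in every format.

\emph{Constructions.} Semistable tensors with prescribed symmetries are built in \cite{BLRV,SSM}, as locally maximally entangled quantum states.

\subsection{Basics, examples, previous results}

Let $V=V_1\otimes V_2\otimes V_3$ with $V_i=\CC^{n_i}$. When $n_1=n_2=n_3=n$ we say that the tensors in $V$ have \emph{size} $n$. Let $G=\prod_i\GL(V_i)$, with Lie algebra $\fg$, and let $\SL=\prod_i\SL(V_i)$. We write $X\cdot_iT$ for the action of $X\in\End(V_i)$ on the $i$th factor, and $S\cong T$ if $S\in G\cdot T$. The stabilizer $G_T$ has Lie algebra
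\[
\fg_T=\{(X_1,X_2,X_3): X_1\cdot_1T+X_2\cdot_2T+X_3\cdot_3T=0\}.
\]
As in \cite{HZ}, this includes the two-dimensional space of scalar triples with sum zero. A tensor is \emph{concise} if its three flattenings $F_i(T)$, which are matrices with $n_i$ rows, have rank $n_i$. It is \emph{indecomposable} if it is not isomorphic to a direct sum of two nonzero tensors, of any formats. We use the following standard facts (see \cite[\S1.1]{HZ} and the references there).

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $S\in\overline{G\cdot T}$ and $S\not\cong T$, then $\dim G_S>\dim G_T$.
\item If $T$ is concise, then an element of $\fg_T$ is determined by any two of its components.
\item If $S$ and $T$ are concise, then $\fg_{S\oplus T}=\fg_S\oplus\fg_T$.
\end{enumerate}
\end{lemma}

\begin{definition}
A tensor $T$ is \emph{semistable} if $0\notin\overline{\SL\cdot T}$. Given Hermitian inner products on the $V_i$, the \emph{marginals} of $T$ are $\rho_i(T)=F_i(T)F_i(T)^*$. We call $T\ne0$ \emph{critical} if its three marginals are scalar.
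\end{definition}

Semistable tensors are concise. By Kempf and Ness \cite{KN}, critical tensors are semistable, and $\overline{\SL\cdot T}$ contains a critical tensor whenever $T$ is semistable.

\begin{example}[Irreducible examples]\label{ex:irr}
We regard the following trilinear forms as tensors.
\begin{itemize}
\item $\tM_m=\tr(XYZ)$ on $m\times m$ matrices.
\item $\tD=e_1\wedge e_2\wedge e_3$.
\item $\tO=\operatorname{Re}((xy)z)$ on the complex octonions. By triality it spans the invariants in the product of the three $8$-dimensional irreducible $\fso_8$-modules \cite{SV}.
\item $\tP=\tr(X^{\mathsf T}AY)$, where $X,Y$ are $5\times2$ matrices and $A$ is a skew-symmetric $5\times5$ matrix.
\item $\tJ$, the polarization of the \emph{Cartan cubic}, which is the determinant of the complex Albert algebra \cite{SV}. It spans the $\fe_6$-invariants in $(\CC^{27})^{\otimes3}$.
\end{itemize}
Each is annihilated by a semisimple Lie algebra that acts irreducibly on each factor:
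\[
\begin{array}{c|ccccc}
T&\tM_m&\tD&\tO&\tP&\tJ\\\hline
n&m^2&3&8&10&27\\
\text{Lie algebra}&\fsl_m^{\oplus3}&\fsl_3&\fso_8&\fsl_5\oplus\fsl_2&\fe_6\\
\dim G_T&3m^2-1&10&30&29&80
\end{array}
\]
By Schur's lemma these tensors are critical, for inner products invariant under a compact form. By Lemma~\ref{lem:basic}(3) they are indecomposable. The entries in the last row are lower bounds, obtained by adding the scalars, and our upper bounds will show that they are exact. The tensors $\tD$ and $\tO$ are isomorphic to their permutations.
\end{example}

\begin{example}[Three linked octonion algebras]\label{ex:R}
Let $\tR=(\tO\oplus\tO\oplus\tO)+u_1\otimes u_2\otimes u_3$, where $u_i$ is a nonzero isotropic vector in the $i$th factor of the $i$th summand. All choices give isomorphic tensors of size $24$, because $\Spin_8$ is transitive on nonzero isotropic vectors.
\end{example}

\begin{example}[Diagonal and null algebra tensors]
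The tensor $\tE_n=\sum_{i=1}^n e_i\otimes e_i\otimes e_i$ has stabilizer dimension $2n$. The structure tensor $\tN_n$ of $\CC[x_2,\dots,x_n]/(x_2,\dots,x_n)^2$ has stabilizer dimension $n^2+1$ \cite{CGLV}.
\end{example}

\begin{theorem}[Holtrup--Zuiddam \cite{HZ}]
A concise tensor of size $n$ has $\dim G_T\le n^2+1$. The maximizers are $\tD$ and the permutations of $\tN_n$.
\end{theorem}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $T\in\CC^n\otimes\CC^n\otimes\CC^n$ be semistable and indecomposable, and not isomorphic to $\tD$ or $\tO$. Then $\dim G_T\le3n-1$. Up to isomorphism and permutation of the factors, the tensors that attain this bound are
\begin{enumerate}[\upshape(1)]
\item the matrix multiplication tensors $\tM_m$, with $n=m^2$, and
\item $\tP$, $\tR$ and $\tJ$, with $n=10$, $24$ and $27$.
\end{enumerate}
\end{theorem}

So for $n>27$, matrix multiplication is the only indecomposable semistable tensor with $\dim G_T\ge3n-1$. When direct sums are allowed, the two exceptions take over.

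\begin{corollary}\label{cor:max}
Write $n=8q+3p+r$, where $q=\lfloor n/8\rfloor$ and $r\in\{0,1,2\}$. Every semistable $T$ of size $n$ satisfies
\[
\dim G_T\le 30q+10p+2r\le \tfrac{15}{4}n.
\]
The first inequality is an equality if and only if $T\cong\tO^{\oplus q}\oplus\tD^{\oplus p}\oplus\tE_r$.
\end{corollary}

\begin{corollary}\label{cor:cubic}
The stabilizer in $\GL_n$ of an $\SL_n$-semistable cubic form in $n\ge2$ variables has dimension at most $3n-3$. The Cartan cubic is the only form, up to $\GL_n$, that attains this bound.
\end{corollary}

The proof of Theorem~\ref{th:main} first treats critical $T$. There $\fg_T$ is reductive, and we share out the $3n$ dimensions of $V_1\oplus V_2\oplus V_3$ among its simple ideals. Scalar marginals force small modules to occur with large multiplicity. As a result every simple ideal receives at least its own dimension, unless $T$ is $\tD$ or $\tO$. Other semistable tensors are then handled in a slice through a critical one.

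\subsection{Stabilizers of concise tensors via marginals}

A second argument, which needs no Lie theory, applies to every concise tensor. For semistable tensors it gives a bound in all formats.

\begin{theorem}\label{th:formats}
If $T\in\CC^{n_1}\otimes\CC^{n_2}\otimes\CC^{n_3}$ is semistable, then
\[
\dim G_T\le\frac43\Bigl(\frac{n_1n_2}{n_3}+\frac{n_1n_3}{n_2}+\frac{n_2n_3}{n_1}\Bigr)-2.
\]
\end{theorem}

This is attained by $\tD$ and $\tO$. For rectangular matrix multiplication, $\dim G_T$ is the expression in parentheses minus one.

For unstable tensors the bound degrades with the \emph{asymptotic slice rank} $\ASR(T)=\lim_N \operatorname{slicerank}(T^{\otimes N})^{1/N}$, which is an upper bound on the asymptotic subrank. Let $\Ent_i(T)$ be the Shannon entropy, in bits, of the spectrum of $\rho_i(T)/\|T\|^2$. Christandl, Vrana and Zuiddam \cite{CVZ23} (see also \cite[\S1.2]{CLZ}) proved that
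\begin{equation}\label{eq:asr}
\ASR(T)=\sup_{S\cong T}\ \min_{i}\ 2^{\Ent_i(S)}.
\end{equation}
In particular, a tensor of size $n$ is semistable if and only if $\ASR(T)=n$.

\begin{theorem}\label{th:tradeoff}
Let $T$ be concise of size $n$, and put $k=n-\ASR(T)$. Then
\[
\dim G_T\le4n-2+64\bigl(k+\sqrt k\bigr)^2.
\]
\end{theorem}

This is optimal up to a constant factor in the whole range. Indeed, for $1\le j\le n$ the concise tensor $\tE_{n-j}\oplus\tN_j$ has asymptotic slice rank at least $n-j$ and stabilizer dimension $2(n-j)+j^2+1$.

\subsection{Related notions and work}

\begin{enumerate}[(1)]
\item \emph{Barriers.} Instability as an obstruction to fast matrix multiplication goes back to \cite{BCC} and was developed in \cite{BL}. An unstable concise tensor of size $n$ has asymptotic subrank below $n$, so it is irreversible in the sense of \cite{CVZ21}. Corollary~\ref{cor:max} shows that this applies whenever $\dim G_T>15n/4$. By Theorem~\ref{th:tradeoff}, if $\dim G_T\ge\varepsilon n^2$ for a fixed $\varepsilon>0$, then the asymptotic subrank is at most $(1-\sqrt\varepsilon/8+o(1))n$.

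\item \emph{Cubic hypersurfaces.} Hwang \cite{Hw} asked whether the secant cubics of Severi varieties are characterized by having unusually many automorphisms. He and Fu, Jeong and Zak \cite{FJZ} gave characterizations by prolongations, when the singular locus is smooth. Corollary~\ref{cor:cubic} characterizes the largest of these cubics, among semistable ones, by dimension.

\item \emph{Methods.} Section~\ref{sec:slice} uses an elementary form of Luna's slice theorem \cite{Lu}. The trace computation in Section~\ref{sec:trace} is close in spirit to Cvitanovi\'c's derivation of dimension formulas for exceptional Lie algebras from cubic invariants \cite{Cv}. He obtains equalities by assuming relations on the invariant, whereas we need inequalities for all tensors.
\end{enumerate}

\section{Modules of small dimension}

We need the classical list of irreducible modules that are smaller than the adjoint module.

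\begin{lemma}[Andreev--Vinberg--Elashvili \cite{AVE}; see also \cite{Lub}]\label{lem:small}
Up to automorphisms of $\fs$, the nontrivial irreducible modules of a simple Lie algebra $\fs$ that have dimension less than $\dim\fs$ are:
\begin{itemize}
\item for $\fsl_m$: $\CC^m$, $S^2\CC^m$ $(m\ge3)$, $\Lambda^2\CC^m$ $(m\ge4)$, and $\Lambda^3\CC^m$ $(m=6,7,8)$;
\item for $\fsp_{2m}$, $m\ge2$: $\CC^{2m}$, $\Lambda^2_0\CC^{2m}$, and $\Lambda^3_0\CC^6$ $(m=3)$;
\item for $\fso_m$, $m\ge7$: $\CC^m$, and the spin or half-spin modules $(m\le14)$;
\item for $\fg_2,\mathfrak f_4,\fe_6,\fe_7$: one module each, of dimension $7,26,27,56$.
\end{itemize}
\end{lemma}

From it we read off the small modules that carry a trilinear invariant.

\begin{lemma}\label{lem:triples}
Let $W_1,W_2,W_3$ be nontrivial irreducible $\fs$-modules, of dimensions $d_i$, whose tensor product contains a nonzero invariant. Suppose $\sum_i(d_i-1)\le\dim\fs$. Up to order and automorphisms of $\fs$, either
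\begin{enumerate}[\upshape(A)]
\item $\fs=\fsl_m$ with $m\ge4$, $W_1=W_2=\CC^m$, and $W_3$ is dual to $\Lambda^2\CC^m$ or $S^2\CC^m$; or
\item the triple is one of the following, where $t=\dim\fs-\sum_i(d_i-1)$:
\[
\begin{array}{c|ccccccc}
\fs&\fsl_3&\fsl_5&\fso_8&\fso_{10}&\fe_6&\fsp_4&\fso_7\\\hline
d_1,d_2,d_3&3,3,3&5,10,10&8,8,8&10,16,16&27,27,27&4,4,5&7,8,8\\
t&2&2&7&6&0&0&1
\end{array}
\]
In the first five columns no two of the $W_i$ are dual to each other.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_1+d_2+d_3\le\dim\fs+3$, so each $W_i$ appears in Lemma~\ref{lem:small}. The centre of the simply connected group must act trivially on the product.

For exceptional $\fs$ only $\fe_6$ meets the inequality, and the centre forces $W_1\cong W_2\cong W_3$.

For $\fso_m$, the cube of $\CC^m$ has no invariant. So, by the centre, the triple consists of $\CC^m$ and two spin modules. For $m=7,\dots,14$ the sums $d_1+d_2+d_3$ are $23,24,41,42,75,76,141,142$, and only $m=7,8,10$ meet the inequality. The centre forces the half-spin modules to be different for $m=8$ and equal for $m=10$.

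For $\fsp_{2m}$ the centre forces some $W_i$ to be $\Lambda_0^2\CC^{2m}$. The sum is then at least $\dim\fs+2m-1$, which leaves only $(4,4,5)$.

For $\fsl_2$ there is no triple. For $\fsl_3$ the inequality and the centre leave three copies of $\CC^3$, or of its dual. Let $m\ge4$. If two of the $W_i$ have dimension $m$, then we are in case (A), because the adjoint module is too large. Otherwise two of them have dimension at least $\binom m2$. The sum then lies between $m^2$ and $m^2+2$. So these two are $\Lambda^2\CC^m$ or its dual, and the third has dimension $m$ or is $\Lambda^2\CC^4$. The centre excludes $(6,6,6)$ for $\fsl_4$, and otherwise requires $m$ to divide $\pm1\pm2\pm2$. This gives $(\CC^5,\Lambda^2\CC^5,\Lambda^2\CC^5)$.
\end{proof}

\section{Main proof outline}

We begin with the structure of critical tensors. We always scale a critical tensor of size $n$ so that its marginals are the identity.

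\begin{lemma}\label{lem:critical}
Let $T$ be critical of size $n$.
\begin{enumerate}[\upshape(1)]
\item The Lie algebra $\fg_T$ is reductive. It is closed under taking adjoints, and so are its centre and its simple ideals.
\item Every direct sum decomposition of $T$ is orthogonal. Each summand is critical and has three factors of equal dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi=(X_1,X_2,X_3)$ we have
\[
\|\xi^*T\|^2-\|\xi T\|^2=\sum_i\tr([X_i,X_i^*]\rho_i(T))=0.
\]
Hence $\fg_T$ is the complexification of the compact Lie algebra of its skew-Hermitian elements, which gives (1).

For (2), let $\pi_i$ be the projection of $V_i$ onto the $i$th factor of a summand $S$. By Lemma~\ref{lem:basic}(3), the elements $(\pi_1,-\pi_2,0)$ and $(\pi_1,0,-\pi_3)$ are central in $\fg_T$. By (1) they commute with their adjoints, so the $\pi_i$ are orthogonal projections. The marginals of $S$ are therefore identity matrices, all with trace $\|S\|^2$.
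\end{proof}

Theorem~\ref{th:main} splits into a statement about critical tensors and a statement about the others.

\begin{theorem}\label{th:critical}
Let $T$ be critical and indecomposable of size $n$, with $T\not\cong\tD,\tO$. Then $\dim G_T\le3n-1$. If equality holds, then $T$ is isomorphic to some $\tM_m$, to $\tJ$, or to a permutation of $\tP$.
\end{theorem}

\begin{theorem}\label{th:noncritical}
Let $T$ be semistable and indecomposable of size $n$, and not isomorphic to a critical tensor. Then $\dim G_T\le3n-1$, and equality implies $T\cong\tR$. Conversely, $\tR$ is semistable and indecomposable, and $\dim G_{\tR}=71$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine these two theorems with the lower bounds in Example~\ref{ex:irr}.
\end{proof}

The lower bounds for $\tD$ and $\tO$ in that example match Theorem~\ref{th:formats}. Thus
\begin{equation}\label{eq:DO}
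\fg_{\tD}=\fsl_3\oplus\CC^2,\qquad\fg_{\tO}=\fso_8\oplus\CC^2.
\end{equation}
In both algebras, an element with a zero component is a triple of scalars.

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The stated direct sum is critical and has the stated stabilizer dimension. For the upper bound and uniqueness we may assume, by Lemma~\ref{lem:basic}(1), that $T$ is critical. Decompose it into indecomposables, with $a$ copies of $\tO$ and $b$ copies of $\tD$. The \emph{excess} $\dim G_T-3n$ is additive. It is $6$ for $\tO$, $1$ for $\tD$, and at most $-1$ for every other summand. We compare the excess of $T$ with $6q+p-r$.

If $a=q-j$ with $j\ge1$, then $3b\le8j+3p+r$. The excess is at most $6q+p-(10j-r)/3<6q+p-r$.

If $a=q$ and $b=p-j$ with $j\ge1$, then the other summands have total size $3j+r>0$. The excess is at most $6q+p-j-1\le6q+p-r$. Equality would require $j=1$, $r=2$ and a summand of size $5$ with excess $-1$, which Theorem~\ref{th:critical} rules out.

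If $a=q$ and $b=p$, then what remains is semistable of size $r\le2$, and so is isomorphic to $\tE_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
A vector of minimal norm in the $\SL_n$-orbit closure of the form is a critical symmetric tensor $T$. Its stabilizer in $\GL_n$ has strictly larger dimension unless it is equivalent to the form, so it suffices to treat $T$. The projections onto a summand satisfy $\pi_1\cdot_1T=\pi_2\cdot_2T=\pi_3\cdot_3T$. Symmetry and conciseness give $\pi_1=\pi_2=\pi_3$. Hence the indecomposable summands $S_1,\dots,S_\ell$ are symmetric.

Suppose $S_j\cong\tD$ or $\tO$. If $(X,Y,Z)\in\fg_{S_j}$, then also $(X-Y,Y-X,0)\in\fg_{S_j}$, so $X-Y$ is scalar. The same holds for $X-Z$. Thus the simple ideal in \eqref{eq:DO} acts in the same way on all three factors. For $\fso_8$ this is false, and for $\fsl_3$ it makes $S_j$ skew-symmetric. So no such summand occurs, and $\dim\fg_T\le3n-\ell$.

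The elements $(X,X,X)$ of $\fg_T$ meet the $2\ell$-dimensional space of scalar triples of the summands only in $0$. They therefore form a space of dimension at most $3n-3\ell$. If the dimension is $3n-3$, then $\ell=1$, $\dim\fg_T=3n-1$, and the three factors are isomorphic as $[\fg_T,\fg_T]$-modules. For $n\ge2$, Theorem~\ref{th:critical} leaves only $\tJ$. Then $T$ is the cubic $\fe_6$-invariant, which does attain the bound.
\end{proof}

We prove Theorems~\ref{th:formats} and~\ref{th:tradeoff} in Section~\ref{sec:trace}, Theorem~\ref{th:critical} in Sections~\ref{sec:numerics} and~\ref{sec:count}, and Theorem~\ref{th:noncritical} in Section~\ref{sec:slice}.

\section{Marginals and traces}\label{sec:trace}

Let $T$ be concise of any format, and put $T_i=\rho_i(T)^{-1/2}\cdot_iT$. Then $\rho_i(T_i)=I$ and $\|T_i\|^2=n_i$. Norms of operators are Frobenius norms unless stated otherwise.

\begin{lemma}\label{lem:trace}
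For $i<j$ let $l$ denote the third index. Then
\[
\dim G_T\le\frac43\sum_{i<j}\tr\bigl(\rho_l(T_i)\rho_l(T_j)\bigr)-2.
\]
\end{lemma}

\begin{proof}
Let $L_i=\End(V_i)\cdot_iT\subseteq V$, and let $P_i$ be the orthogonal projection onto $L_i$. By conciseness, $\fg_T$ is isomorphic to the kernel of the addition map $L_1\oplus L_2\oplus L_3\to V$.

Each $L_i$ contains $T$. Let $L_i'=L_i\cap T^\perp$, and let $\sigma$ be the addition map on the external orthogonal sum of the $L_i'$. Then $d\coloneqq\dim\ker\sigma=\dim G_T-2$. Write $\sigma^*\sigma=I+A$. The diagonal blocks of $A$ vanish, and its off-diagonal blocks are the orthogonal projections $L_j'\to L_i'$. So
\[
\|A\|^2=2\sum_{i<j}\bigl(\tr(P_iP_j)-1\bigr).
\]
Let $Q$ be the orthogonal projection onto $\ker\sigma$, and let $Q_0$ be its block diagonal part. Since $Q_0$ is positive semidefinite with trace $d$ and rank at most $3d$, we have $\|Q_0\|^2\ge d/3$. Hence $\|Q-Q_0\|^2\le2d/3$, and
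\[
d=-\tr(AQ)=-\tr\bigl(A(Q-Q_0)\bigr)\le\|A\|\sqrt{2d/3}.
\]
This gives $\dim G_T\le\frac23\|A\|^2+2=\frac43\sum_{i<j}\tr(P_iP_j)-2$.

To compute these traces, note that $P_i=I_{V_i}\otimes\Pi_i$, where $\Pi_i$ is the projection onto the span of the slices of $T$ in direction $i$. The slices of $T_i$ form an orthonormal basis of this span, so $\Pi_i$ is the partial trace $\tr_{V_i}(T_iT_i^*)$. Therefore
\[
\tr(P_iP_j)=\tr\bigl((\tr_{V_j}\Pi_i)(\tr_{V_i}\Pi_j)\bigr)=\tr\bigl(\rho_l(T_i)\rho_l(T_j)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formats}]
By Lemma~\ref{lem:basic}(1) we may take $T$ critical. Then $T_i$ is a multiple of $T$, so $\rho_l(T_i)=(n_i/n_l)I$. The terms in Lemma~\ref{lem:trace} are $n_in_j/n_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tradeoff}]
Let $0<s<\ASR(T)$ and $\kappa=n-s$. By \eqref{eq:asr} we may assume that $\|T\|^2=n$ and $\Ent_i(T)\ge\log_2s$ for all $i$. If $(p_a)$ is the spectrum of $\rho_i(T)/n$, then Jensen's inequality gives
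\[
\langle T,T_i\rangle=\tr\rho_i(T)^{1/2}=\sqrt n\sum_ap_a\,p_a^{-1/2}\ge\sqrt n\,2^{\Ent_i(T)/2}\ge\sqrt{ns}.
\]
So each $T_i$ makes an angle of at most $\varphi=\arccos\sqrt{s/n}$ with $T$. Consequently $\operatorname{Re}\langle T_i,T_l\rangle\ge n\cos2\varphi=n-2\kappa$.

Let $\sigma_1,\dots,\sigma_n$ be the singular values of $F_l(T_i)$. Since $F_l(T_l)$ has operator norm $1$, we get $\sum_a\sigma_a\ge n-2\kappa$. Also $\sum_a\sigma_a^2=n$, and so $\sum_a(\sigma_a-1)^2\le4\kappa$. Writing $\sigma_a^2-1=2(\sigma_a-1)+(\sigma_a-1)^2$ and using the triangle inequality, we find
\[
\|\rho_l(T_i)\|^2=n+\sum_a(\sigma_a^2-1)^2\le n+(4\sqrt\kappa+4\kappa)^2.
\]
By Cauchy--Schwarz, each of the three terms in Lemma~\ref{lem:trace} obeys the same bound. Now let $\kappa$ tend to $k$.
\end{proof}

\section{Multiplicity numerics}\label{sec:numerics}

The next function specifies how many dimensions a simple ideal receives from $a$ copies of a module of dimension $d\ge2$. Put $f(d,0)=0$ and
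\[
f(d,a)=\begin{cases}da-(a^2+1)/2&\text{if }1\le a\le d,\\(d^2-1)/2&\text{if }a\ge d.\end{cases}
\]
It is nondecreasing in $a$, with $f(d,1)=d-1$ and $f(d,2)-f(d,1)=d-\frac32$.

\begin{lemma}\label{lem:f}\leavevmode
\begin{enumerate}[\upshape(1)]
\item For integers $a,b\ge1$ we have $f(d,a)+f(d,b)\ge f(d,a+b)+\frac12$.
\item If $u=d_1\cdots d_h$ with integers $d_j\ge2$, then $\sum_jf(d_j,u/d_j)\le u-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a+b\le d$, then $f(d,a)+f(d,b)-f(d,a+b)=ab-\frac12$. If $a,b<d<a+b$, replace $b$ by $d-a$. If $a\ge d$, then $f(d,a+b)=f(d,a)$ and $f(d,b)\ge1$, and likewise if $b\ge d$.

(2) Let $d_1$ be the largest factor and $e=u/d_1$. If $e\le d_1$, then $\sum_{j\ge2}(d_j^2-1)\le e^2-1$ shows that the sum is at most
\[
d_1e-\tfrac12(e^2+1)+\tfrac12(e^2-1)=u-1.
\]
If $e>d_1$, then $h\ge2$, $d_1^2\le u$, and $\sum_{j\ge2}d_j^2\le d_1\sum_{j\ge2}d_j\le d_1e=u$. The sum is then at most $\frac12\sum_j(d_j^2-1)\le u-1$.
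\end{proof}

\section{Counting argument}\label{sec:count}

Let $T$ be critical and indecomposable of size $n$. We prove Theorem~\ref{th:critical} in three steps.

\paragraph{Step 1: Share out the dimensions.}
Let $\fs$ be a simple ideal of $\fg_T$. For an irreducible $\fs$-module $W$, let $a_i(W)$ be its multiplicity in $V_i$. Define
\[
\beta(\fs)=\sum_{i=1}^3\ \sum_{W\text{ nontrivial}}f\bigl(\dim W,a_i(W)\bigr).
\]
Decompose $V_i$ into $\nu_i$ irreducible $\fg_T$-modules. On each such module $U$ the centre acts by scalars, and $U$ is a tensor product of irreducible modules for the simple ideals. Lemma~\ref{lem:f}(1) and then Lemma~\ref{lem:f}(2) give
\[
\sum_\fs\beta(\fs)\le\sum_U(\dim U-1)=3n-\nu_1-\nu_2-\nu_3.
\]
By Lemma~\ref{lem:basic}(2), the centre has dimension at most $\nu_i+\nu_j$ for any $i\ne j$. Hence
\begin{equation}\label{eq:count}
\dim G_T\le3n-\max_i\nu_i-\sum_\fs\bigl(\beta(\fs)-\dim\fs\bigr).
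\end{equation}

\paragraph{Step 2: Lower bound $\beta(\fs)$.}
Fix $\fs$. The isotypic decompositions of the $V_i$ under $\fs$ are orthogonal, and they cut $T$ into $\fs$-invariant blocks. Let $w(W_1,W_2,W_3)$ be the squared norm of the block of type $(W_1,W_2,W_3)$, and write $\mathbf1$ for the trivial module. The following relations hold, as do their permutations:
\begin{align}
\sum_{W',W''}w(W,W',W'')&=a_1(W)\dim W,\label{eq:w1}\\
w(W,W^*,\mathbf1)&\le a_1(W)\,a_2(W^*).\label{eq:w2}
\end{align}
The first follows from $\rho_1(T)=I$. For the second, the slices of $T$ in direction $3$ are orthonormal. So for any subspace $L\subseteq V_1\otimes V_2$, the projection of $T$ to $L\otimes V_3$ has squared norm at most $\dim L$. Take for $L$ the invariants in the product of the isotypic components of types $W$ and $W^*$.

Call a block \emph{full} if it is nonzero and its three modules are nontrivial.

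\begin{claim}\label{cl:nofull}
If there is no full block, then $\beta(\fs)\ge\dim\fs$.
\end{claim}

\begin{proof}
Let $W$ be a nontrivial irreducible module of dimension $d$ that occurs in some $V_i$. In every nonzero block involving $W$, the other two modules are $W^*$ and $\mathbf 1$. So \eqref{eq:w1} and \eqref{eq:w2} give
\[
a_i(W)>0\quad\Longrightarrow\quad a_j(W^*)+a_l(W^*)\ge d\qquad(\{i,j,l\}=\{1,2,3\}).
\]
If $W\not\cong W^*$, we apply this to both $W$ and $W^*$. Lemma~\ref{lem:f}(1) yields $\beta(\fs)\ge2f(d,d)=d^2-1\ge\dim\fs$.

Let $W\cong W^*$. If one of the $a_i(W)$ is zero, then the other two are at least $d$, and again $\beta(\fs)\ge d^2-1$. If all are positive, then $f(d,a_j(W))+f(d,a_l(W))\ge d^2/2$ for each pair. Thus $\beta(\fs)\ge3d^2/4\ge d(d+1)/2$. This is at least $\dim\fs$, since $\fs$ embeds in $\fso_d$ or $\fsp_d$.
\end{proof}

\begin{claim}\label{cl:full}
Suppose there is a full block.
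\begin{enumerate}[\upshape(i)]
\item If $\beta(\fs)<\dim\fs$, then $T\cong\tD$ or $T\cong\tO$.
\item If $\beta(\fs)=\dim\fs$ and each $V_i$ is isotypic under $\fs$, then $T$ is isomorphic to $\tJ$ or to a permutation of $\tP$.
\end{enumerate}
\end{claim}

\begin{proof}
Assume the hypothesis of (i) or of (ii). Let $(W_1,W_2,W_3)$ be the type of a full block, and put $d_i=\dim W_i$ and $a_i=a_i(W_i)$. Since $\sum_i(d_i-1)\le\beta(\fs)\le\dim\fs$, after permuting the factors we are in a case of Lemma~\ref{lem:triples}.

\emph{Case (A).} Every nontrivial irreducible module in $V_1$ or $V_2$ is $\CC^m$ or its dual. Indeed, any other has dimension at least $\binom m2$, and would give
\[
\beta(\fs)\ge2(m-1)+2\Bigl(\tbinom m2-1\Bigr)=m^2+m-4>m^2-1.
\]
So in a nonzero block with third module $W_3$, the first two modules both have dimension $m$. By \eqref{eq:w1},
\[
m\bigl(a_i(\CC^m)+a_i((\CC^m)^*)\bigr)\ge d_3\ge\tbinom m2\qquad(i=1,2).
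\]
Lemma~\ref{lem:f}(1) gives $\beta(\fs)\ge f(d_3,a_3)+2f(m,\lceil(m-1)/2\rceil)$. For $m=4$ this is at least $16>\dim\fsl_4$. For $m\ge5$ it is at least
\[
\tbinom m2-1+m(m-1)-\tfrac14(m-1)^2-1=m^2-1+\tfrac14(m-5)(m+1).
\]
We must therefore be in situation (ii), with $m=5$, $d_3=10$ and $a_3=1$. Then $n=10$ and $V_1\cong V_2\cong\CC^5\otimes\CC^2$. So $T$ is the product of the unique invariant in $\CC^5\otimes\CC^5\otimes(\Lambda^2\CC^5)^*$ with a $2\times2$ matrix. That matrix is invertible by conciseness, and $T\cong\tP$.

\emph{Case (B).} In every column of the table, $d_1$ is the least dimension of a nontrivial module, and $t\le d_1-1$. If some $V_i$ contained a nontrivial irreducible module other than $W_i$, then we would have $\beta(\fs)\ge\dim\fs$ and $V_i$ would not be isotypic. This contradicts both hypotheses. Hence $V_i=W_i^{\oplus a_i}\oplus V_i^{\fs}$, and $\beta(\fs)\le\dim\fs$ implies
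\begin{equation}\label{eq:slack}
\sum_{i:\,a_i\ge2}\bigl(d_i-\tfrac32\bigr)\le t.
\end{equation}

In the first five columns, only the blocks of types $(W_1,W_2,W_3)$ and $(\mathbf1,\mathbf1,\mathbf1)$ can be nonzero. As $T$ is indecomposable and concise, all $V_i^\fs$ vanish and $n=a_id_i$. For $\fsl_5$ and $\fso_{10}$ this forces $a_1\ge2$, contradicting \eqref{eq:slack}. For $\fsl_3$, $\fso_8$ and $\fe_6$ the $a_i$ are equal, and \eqref{eq:slack} makes them $1$. Then $T$ is the unique invariant $\tD$, $\tO$ or $\tJ$, with $\beta(\fs)=6$, $21$ or $78$, as claimed.

In the last two columns, \eqref{eq:slack} gives $a_1=a_2=a_3=1$. For $\fsp_4$ we then have $\beta(\fs)=\dim\fs$. So the $V_i$ are isotypic and $n=4=5$, which is absurd.

For $\fso_7$ we have $\beta(\fs)=20<21$. The possible nonzero blocks have types $(W_1,W_2,W_3)$, $(\mathbf1,W_2,W_3)$ and $(\mathbf1,\mathbf1,\mathbf1)$. By \eqref{eq:w1} the first has squared norm $7$, and the second has squared norm $8-7=1$. The second block is thus $x\otimes y$, with unit vectors $x\in V_1^\fs$ and $y\in(W_2\otimes W_3)^\fs$. The slice of $T$ along $x$ has norm $1$, so it equals $y$. Hence the third block lies in $x^\perp\otimes V_2^\fs\otimes V_3^\fs$ and splits off as a direct summand. So it is zero, and $T\in(W_1\oplus\CC x)\otimes W_2\otimes W_3$. The invariants of $W_1\otimes W_2\otimes W_3$ and of $W_2\otimes W_3$ are each unique up to scale. Rescaling $W_1$ and $x$ shows that all concise invariant tensors in this space are isomorphic. Restricting to $\fso_7\subset\fso_8$ shows that $\tO$ is one of them.
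\end{proof}

\paragraph{Step 3: The bound and the case of equality.}
Let $T\not\cong\tD,\tO$. The two claims give $\beta(\fs)\ge\dim\fs$ for every simple ideal $\fs$. So $\dim G_T\le3n-1$ by \eqref{eq:count}.

Suppose equality holds. Then each $V_i$ is an irreducible $\fg_T$-module, hence isotypic under every $\fs$, and $\beta(\fs)=\dim\fs$ for every $\fs$. Assume that $T$ is not isomorphic to $\tJ$ or to a permutation of $\tP$. By Claim~\ref{cl:full}(ii), every simple ideal acts trivially on some $V_i$. We can thus write $[\fg_T,\fg_T]=\fh_1\oplus\fh_2\oplus\fh_3$, where $\fh_i$ acts trivially on $V_i$. Then
\[
V_1=A_2\otimes B_3,\qquad V_2=A_3\otimes B_1,\qquad V_3=A_1\otimes B_2,
\]
with irreducible $\fh_i$-modules $A_i$ and $B_i$, and $T\in\bigotimes_i(A_i\otimes B_i)^{\fh_i}$. By Schur's lemma, $B_i\cong A_i^*$ and $T$ is a multiple of the product of the three identity maps. This is a matrix multiplication tensor. The $V_i$ have equal dimension, so the $A_i$ have a common dimension $m$, and $T\cong\tM_m$. Theorem~\ref{th:critical} follows.

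\section{Slice argument}\label{sec:slice}

We prove Theorem~\ref{th:noncritical} in four steps. Let $T$ be as in its statement, and let $S\in\overline{\SL\cdot T}$ be critical. Put $\fh=\fg_S$, let $H$ be the identity component of $G_S$, and let $N=(\fg\cdot S)^\perp\subseteq V$. By Lemma~\ref{lem:critical}(1), $H$ preserves $N$.

\paragraph{Step 1: Pass to the normal space.}
For all sufficiently small $v\in N$ we have
\begin{equation}\label{eq:slice}
\fg_{S+v}=\{\xi\in\fh:\xi v=0\}.
\end{equation}
To see this, choose a complement $\mathfrak m$ of $\fh$ in $\fg$. The map that sends $\eta\in\mathfrak m$ to the orthogonal projection of $\eta(S+v)$ onto $\fg\cdot S$ is injective for $v=0$, and hence for small $v$. For $\xi\in\fh$ we have $\xi(S+v)=\xi v\in N$. So $(\xi+\eta)(S+v)=0$ forces $\eta=0$.

The map $G\times N\to V$, $(g,v)\mapsto g(S+v)$, is a submersion at $(1,0)$. Since $S\in\overline{G\cdot T}$, we may assume $T=S+v$ with $v\in N$ as small as we like. Here $v\neq0$, and
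\[
\dim G_T=\dim H-\dim(H\cdot v).
\]

\paragraph{Step 2: Decompose the normal space.}
Write $S=S_1\oplus\dots\oplus S_\ell$ with indecomposable critical summands. Let $a$ of them be isomorphic to $\tO$, let $b$ be isomorphic to $\tD$, and let $c$ be the number of others. Theorem~\ref{th:critical} and \eqref{eq:DO} give $\dim H\le3n+6a+b-c$.

The space $V$ splits into blocks indexed by $\mathbf t\in[\ell]^3$. Both $\fg\cdot S$ and $N=\bigoplus_{\mathbf t}N_{\mathbf t}$ split accordingly. If the entries of $\mathbf t$ are distinct, then $N_{\mathbf t}$ is the whole block. If $\mathbf t=(i,j,j)$ with $i\ne j$, then $N_{\mathbf t}$ is the first factor of $S_i$ tensored with the orthogonal complement of the slice span of $S_j$ in direction $1$. The permutations of this case are analogous. If $\mathbf t=(j,j,j)$, then $N_{\mathbf t}$ is the normal space to the orbit of $S_j$.

Suppose $S_j\cong\tO$ or $\tD$, and let $\mathbf t$ contain $j$. Under the corresponding group $\Spin_8$ or $\SL_3$, the space $N_{\mathbf t}$ is a sum of copies of one irreducible module. The following table gives its dimension, and the dimension $\delta$ of the orbit of its highest weight line.
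\[
\begin{array}{c|ccc}
\text{occurrences of $j$ in }\mathbf t&1&2&3\\\hline
\tO:\ \text{dimension},\ \delta&8,\ 6&56,\ 9&350,\ 11\\
\tD:\ \text{dimension},\ \delta&3,\ 2&6,\ 2&10,\ 2
\end{array}
\]
These modules are the Cartan products of the factors involved. Their highest weights are $\omega_1$, $\omega_3+\omega_4$, $\omega_1+\omega_3+\omega_4$ for $\tO$, and $\omega_1,2\omega_1,3\omega_1$ for $\tD$, up to automorphisms. The middle column comes from $8\otimes8'=8''\oplus56$ and $3\otimes3=3^*\oplus6$. For the last column, the tangent space to the orbit is a quotient of three modules of dimension $64$, respectively $9$. So it does not contain the Cartan product, which then fills the normal space of dimension $512-162=350$, respectively $27-17=10$.

\paragraph{Step 3: Lower bound $\dim(H\cdot v)$.}
First let $\ell=1$. If $S\not\cong\tD,\tO$, then $\dim G_T<\dim G_S\le3n-1$. If $S\cong\tO$, then $\dim G_T\le30-11<23$. If $S\cong\tD$, then $\dim(H\cdot v)\ge3$, because either the orbit of $[v]$ has dimension at least $3$, or $v$ is a highest weight vector and a torus rescales it. So $\dim G_T\le7<8$.

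Now let $\ell\ge2$, and put $\mathcal E=\{\mathbf t:v_{\mathbf t}\ne0\}$. As $T$ is indecomposable, each $j\in[\ell]$ occurs in some nonconstant $\mathbf t\in\mathcal E$. The torus in $H$ formed by the scalar symmetries of the summands acts on $N_{\mathbf t}$ by a character $\chi_{\mathbf t}$, which is nontrivial when $\mathbf t$ is nonconstant. Let $\tau\ge1$ be the rank of the lattice spanned by the $\chi_{\mathbf t}$ with $\mathbf t\in\mathcal E$.

The fibres of the map $H\cdot v\to\prod_{\mathbf t\in\mathcal E}\PP(N_{\mathbf t})$ have dimension at least $\tau$. The closure of its image contains a closed $H$-orbit $Y$. Being projective, $Y$ is a product of flag varieties, one for each simple factor of $H$. Suppose $S_j\cong\tO$ or $\tD$, and $\mathbf t\in\mathcal E$ contains $j$. Then the flag variety belonging to $j$ maps onto a closed orbit of its simple factor in $\PP(N_{\mathbf t})$, and that orbit has the dimension $\delta$ in the table. Therefore $\dim(H\cdot v)\ge\tau+6a+2b$, and
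\[
\dim G_T\le3n-b-c-\tau\le3n-1.
\]

If equality holds, then $b=c=0$, $\tau=1$, and all the flag varieties have dimension $6$. By the table, every $\mathbf t\in\mathcal E$ has three distinct entries. Two different such triples have linearly independent characters, so $\mathcal E$ has just one element. Thus $\ell=3$, and after renumbering, $\mathcal E=\{(1,2,3)\}$. The orbit of $[v]$ has dimension at most $18=\dim Y$, so it equals $Y$. Hence $v$ is a highest weight vector of $\CC^8\otimes\CC^8\otimes\CC^8$ under $\Spin_8^3$, that is, a product of three isotropic vectors. So $T\cong\tR$.

\paragraph{Step 4: The tensor $\tR$.}
Take $S=\tO^{\oplus3}$ and $v=u_1\otimes u_2\otimes u_3\in N_{(1,2,3)}$, so that $\tR=S+v$. A one-parameter subgroup of $\Spin_8\subset\SL$ fixes $S$ and scales $v$ to zero. Hence all $\SL$-invariant polynomials agree on $\tR$ and $S$, and $\tR$ is semistable. It also follows that we may take $v$ small enough for \eqref{eq:slice}. The orbit $H\cdot v$ is the punctured cone over a product of three six-dimensional quadrics. So $\dim G_{\tR}=90-19=71$.

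Finally, let $\pi_1,\pi_2,\pi_3$ be the projections onto a direct summand of $\tR$. By \eqref{eq:slice}, the elements $(\pi_1,-\pi_2,0)$ and $(\pi_1,0,-\pi_3)$ lie in $\fg_{\tO}^{\oplus3}$ and annihilate $v$. Each has a zero component. So by \eqref{eq:DO}, all three $\pi_i$ act on the $j$th copy of $\tO$ by the same scalar $\epsilon_j$. Annihilating $v$ means $\epsilon_1=\epsilon_2=\epsilon_3$. The summand is therefore $0$ or $\tR$, so $\tR$ is indecomposable. This completes the proof of Theorem~\ref{th:noncritical}.

\end{document}
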